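# Seedless Tri-type Quantum Random Number Generation at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver that measures both quadratures of the vacuum can supply uniform, Gaussian and Rayleigh random numbers. In the existing generator of this kind, only the uniform output has a security proof, and that proof requires a seed independent of the source. Here we construct explicit, deterministic, polynomial-time extractors for all three types. Their error is exponentially small for every input state, including states entangled with an adversary who knows the extractor in advance. Their rate exceeds the source-independent min-entropy bound by up to 1.44 bits per mode. No extractor, seeded or not, does better, apart from a term that vanishes with the digitizer step. We also give finite-block bounds, and prove that for any trusted finite-dimensional measurement with a fixed test, removing the seed costs only logarithmically many bits. The work is theoretical and reports no measured throughput.

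## I. Introduction

Different applications consume different kinds of randomness. Keys must be uniform, many Monte Carlo methods need Gaussian samples, and models of waves and fading need Rayleigh samples. Quantum random number generators (QRNGs) allow the unpredictability of such numbers to be derived from a physical model [2].

Vacuum noise is among the fastest entropy sources. Under a Gaussian noise model it has given uniform bits secure against quantum side information [3], at up to 100 Gbps [4]. If both quadratures are measured, the input need not be trusted: Avesani et al. [5] certify $\log(\pi/\Delta^2)$ bits per mode at digitizer step $\Delta$. This bound underlies recent real-time systems [6], and other receivers have been treated numerically [7].

Zhao et al. [1] used one dual-quadrature receiver to offer three output types, reaching 42.66 Gbps of uniform bits. Their 14.01 Gbps Gaussian output uses a recursive method [8] for which, as they point out, there is no proof of randomness preservation. They leave Rayleigh extraction open.

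A further gap concerns the seed. The leftover hash lemma [9] assumes that the hash function is independent of the source. It does not cover an adversary who learns a hard-wired Toeplitz matrix and then chooses the input light. Foreman and Masanes [10] obtained seedless extractors for Bell tests, and Tikas Pueyo et al. [11] adapted them to partially trusted devices. The multi-bit extractor in [11] treats binary outcomes, is not explicit, and requires a guessing probability below $1/\sqrt2$.

Here we close both gaps. We show that one fixed function gives secure uniform, Gaussian or Rayleigh samples from an untrusted input at the rate of the best seeded protocol. To our knowledge, no earlier seedless extractor for an untrusted quantum source is both explicit and rate-optimal for this receiver.

## II. Tri-type QRNG

Measuring $I$ and $Q$ on a system $S$ of $n$ modes gives an outcome $\alpha=I+iQ\in\mathbb C^n$. The measurement operators are $|\alpha\rangle\langle\alpha|\,d\mu$, where $d\mu=d^{2n}\alpha/\pi^n$. In these units the vacuum has variance $1/2$ per quadrature. Logarithms are to base 2.

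An extractor maps the digitized outcome either to a public abort symbol or to a string $Y$ of $m$ samples. For a target distribution $P$, its *error* is

$$
\sup_{\rho_{SE}}\ \tfrac12\big\|\rho^{\rm acc}_{YE}-P^{\otimes m}\otimes\rho^{\rm acc}_E\big\|_1 . \tag{1}
$$

Here $E$ is the adversary's system and $\rho^{\rm acc}$ is the subnormalized state in which there is no abort. The supremum is taken after the extractor is fixed. For a seeded extractor, the seed is independent of $\rho_{SE}$ and is appended to $E$ afterwards.

Let $v$ be the phase-space area of a digitizer cell and let $g(N)=(N+1)\log(N+1)-N\log N$. Define

$$
r(N)=\log\frac{\pi e(N+1)}{v}-g(N)=\log\frac{\pi}{v}+\log e-N\log\Big(1+\frac1N\Big). \tag{2}
$$

This exceeds $\log(\pi/v)$ for every finite $N$, and the excess tends to $\log e\approx1.44$ as $N\to0$. Expressions of the form "outcome entropy minus thermal entropy" are familiar from seeded analyses [12] and from the conditional Wehrl entropy [13]. Our contribution is to attain (2) deterministically, against general attacks, for every output type.

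**Theorem 1.** *Digitize each quadrature with step $\Delta$, so that $v=\Delta^2$. Let the honest input be thermal with $N_0\ge0$ photons per mode, and put*

$$
N_\Delta=\big(\sqrt{N_0+1}+\sqrt2\,\Delta\big)^2-1,\qquad \zeta=g(N_\Delta)-g(N_0)+g(\Delta^2/2).
$$

*Let $P$ be a distribution on a finite alphabet with entropy $H(P)>0$, whose probabilities can be computed in time polynomial in the number of digits.*

*(a) For every $0<R<r(N_\Delta)/H(P)$ there is a finite digitizer range and, for infinitely many $n$, a deterministic extractor that outputs at least $Rn$ samples. It can be constructed and run in time polynomial in $n$ without any randomness. Its error (1) and its abort probability on the honest input are both $2^{-\Omega(n)}$.*

*(b) Any sequence of extractors, seeded or not, whose error and abort probability tend to zero on the purified honest input satisfies $\limsup m/n\le\big(r(N_\Delta)+\zeta\big)/H(P)$.*

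The gap $\zeta$ tends to zero with $\Delta$. For $\Delta=10^{-3}$ and $N_0=0.25$, it is below $0.01$ bit out of more than 22 bits per mode. Part (b) is proved in Sec. IV and part (a) in Sec. V.

## III. Receiver model

The analog-to-digital converters (ADCs) partition $\mathbb C^n$ into measurable cells $B_x$, labelled by raw words $x\in\{0,1\}^w$. The digitized measurement has operators

$$
M_x=\int_{B_x}|\alpha\rangle\langle\alpha|\,d\mu .
$$

A block is accepted when $x$ lies in a fixed set $A$. We say that the receiver has *parameters $(n,v,N)$* if every accepted cell has volume at most $v^n$ and lies in the ball $|\alpha|^2\le n(N+1)$. Thus a block is rejected if an ADC saturates or the recorded energy is too large. This test uses the data itself and needs no random spot checks.

The model allows several imperfections:

- For nonlinear ADCs, $v$ is the product of the widest $I$ and $Q$ bins.
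- For a calibrated invertible linear filter before the ADCs, cell volumes are divided by the absolute value of its determinant.
- Additive electronic noise is equivalent to a displacement of the input, so it is covered by the supremum in (1).

We trust the measurement, including the local oscillator and the vacuum at the idle port. Raw data stay private, and different blocks measure different modes. Nothing is assumed about the input state.

## IV. Randomness Extraction

For a family of operators $X_j$ on $S$, write

$$
\|(X_j)\|_\diamond=\sup_{\rho_{SE}}\sum_j\big\|\mathrm{Tr}_S[X_j\rho_{SE}]\big\|_1 .
$$

This is the diamond norm of a map with classical output $j$. It is at most $\sum_j\|X_j\|$, and it does not increase under classical processing of $j$.

For $f:A\to\{0,1\}^\ell$, put $G_z=\sum_{x\in A,\,f(x)=z}M_x$ and $M_A=\sum_{x\in A}M_x$. The error of $f$ for the uniform target is

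$$
\varepsilon(f)=\tfrac12\big\|(G_z-2^{-\ell}M_A)_z\big\|_\diamond .
$$

A min-entropy bound concerns one state at a time. To serve all states with one function, we smooth the measurement instead.

**Definition.** The family $(M_x)_{x\in A}$ is *$(k,\eta,d)$-flat* if there are operators $F_x$, supported on a common subspace of dimension at most $d$, such that

$$
0\le F_x\le2^{-k},\qquad \sum_xF_x\le1,\qquad \|(M_x-F_x)\|_\diamond\le\eta .
$$

We establish flatness using a version of the gentle measurement lemma [14].

**Lemma 1.** *Let $M_j\ge0$ and let $T_j$ be bounded Hermitian operators. Suppose that*

$$
\sum_jM_j\le1,\qquad\sum_jT_jM_jT_j\le1,\qquad\sum_j(1-T_j)M_j(1-T_j)\le\delta .
$$

*Then $\|(M_j-T_jM_jT_j)\|_\diamond\le2\sqrt\delta$. The same holds with integrals in place of sums.*

*Proof.* For operators $X,Z$ on $S$, Hölder's inequality gives

$$
\|\mathrm{Tr}_S[X^\dagger Z\rho]\|_1\le\|Z\rho X^\dagger\|_1\le(\mathrm{Tr}\,X^\dagger X\rho)^{1/2}(\mathrm{Tr}\,Z^\dagger Z\rho)^{1/2}.
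$$

Apply this to the two terms of

$$
M-TMT=\big(\sqrt M(1-T)\big)^\dagger\sqrt M+\big(\sqrt MT\big)^\dagger\sqrt M(1-T).
$$

By Cauchy–Schwarz, each term summed over $j$ contributes at most $\sqrt\delta$. ∎

**Lemma 2.** *Consider a receiver with parameters $(n,v,N)$, where $N>0$, and let $0<\delta<1$. Put $U=n(N+1)$, $L=\ln(1/\delta)$ and $D=\sqrt{2UL}+2L/3$. The receiver is $(k,2\sqrt\delta,2^{U+D})$-flat with*

$$
k=\max\Big\{n\log\frac\pi v,\ \ n\,r(N)-D\log\Big(1+\frac1N\Big)\Big\}. \tag{3}
$$

*Proof.* Let $\Pi_j$ project onto total photon number $j$. Define

$$
T_\alpha=\sum_{j\le|\alpha|^2-n+D}\Pi_j,\qquad F_x=\int_{B_x}T_\alpha|\alpha\rangle\langle\alpha|T_\alpha\,d\mu .
$$

For $x\in A$, these operators involve at most $nN+D$ photons. The dimension of that subspace is $\binom{n+\lfloor nN+D\rfloor}{n}\le2^{U+D}$.

*A radial identity.* For a bounded real function $h$, set $H_\alpha=\sum_jh(|\alpha|^2,j)\Pi_j$. Then

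$$
\int H_\alpha|\alpha\rangle\langle\alpha|H_\alpha\,d\mu=\sum_j\mathbb E\big[h(\nu_j,j)^2\big]\,\Pi_j, \tag{4}
$$

where $\nu_j$ has the Gamma density $\nu^{j+n-1}e^{-\nu}/(j+n-1)!$.

Indeed, the left side commutes with passive linear optics, and the ranges of the $\Pi_j$ carry inequivalent irreducible representations of that group. By Schur's lemma it is a combination of the $\Pi_j$. Its trace against $\Pi_j$ is

$$
\int_0^\infty h(\nu,j)^2\,\frac{e^{-\nu}\nu^j}{j!}\,\frac{\nu^{n-1}}{(n-1)!}\,d\nu .
$$

Dividing by $\mathrm{Tr}\,\Pi_j=\binom{n+j-1}{j}$ gives (4). In particular, $\sum_xF_x\le1$.

*Distance.* By (4), the integral of $(1-T_\alpha)|\alpha\rangle\langle\alpha|(1-T_\alpha)$ over the ball has eigenvalues $\Pr[\nu_j\le\nu_*]$, where $\nu_*=\min\{U,\,j+n-D\}$. This probability vanishes if $\nu_*\le0$. Otherwise, the Gamma–Poisson identity and Bernstein's inequality give

$$
\Pr[\nu_j\le\nu_*]=\Pr[\mathrm{Poi}(\nu_*)\ge j+n]\le\Pr[\mathrm{Poi}(\nu_*)\ge\nu_*+D]\le e^{-D^2/(2U+2D/3)}\le\delta .
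$$

The last step uses $D(D-2L/3)\ge2UL$. Accepted cells lie in the ball, so Lemma 1 gives $\|(M_x-F_x)\|_\diamond\le2\sqrt\delta$.

*Norm.* The total photon number of $|\alpha\rangle$ is Poisson with mean $\nu=|\alpha|^2$. For every $u\ge0$, the Chernoff bound gives

$$
\|T_\alpha|\alpha\rangle\|^2\le\exp\big[u(D-n)+\nu(u-1+e^{-u})\big].
$$

The right side is nondecreasing in $\nu$, so we may set $\nu=U$. It equals 1 at $u=0$, and it equals $\exp[u(nN+D)-n]$ at $u=\ln(1+1/N)$. Multiplying by $\mu(B_x)\le(v/\pi)^n$ gives $\|F_x\|\le2^{-k}$. ∎

We next show that this rate cannot be improved.

*Proof of Theorem 1(b).* Let the adversary hold the other half of a two-mode squeezed vacuum for each mode. Let $X$ be the cell of one mode on the unbounded grid. Clipping is a function of $X$, so it cannot increase conditional entropy.

We have $H(X|E)=H(X)+H(E|X)-g(N_0)$. A uniformly random point of the cell $X$ has differential entropy $H(X)+\log\Delta^2$. It lies within $\sqrt2\Delta$ of $\alpha$, so its second moment is at most $N_\Delta+1$. Hence

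$$
H(X)\le\log\big[\pi e(N_\Delta+1)/\Delta^2\big].
$$

Given $\alpha$, the adversary holds the coherent state $|\lambda\bar\alpha\rangle$ with $\lambda^2=N_0/(N_0+1)$. Given $X$, her state therefore has at most $\Delta^2/2$ mean photons after a displacement. Thus $H(E|X)\le g(\Delta^2/2)$, and

$$
H(X|E)\le r(N_\Delta)+\zeta .
$$

Replace an abort by a fixed string, and let $E'$ comprise $E^n$ and the seed. The state of $YE'$ is within trace distance $\epsilon$ of $P^{\otimes m}\otimes\rho_{E'}$, where $\epsilon$ is the error plus the abort probability.

Conditional entropy changes by at most $2\epsilon\log\dim Y+2$ between states at trace distance $\epsilon$ [15]. If $\mathcal Y$ is the alphabet of $P$, it follows that

$$
mH(P)-2\epsilon m\log|\mathcal Y|-2\le H(Y|E')\le nH(X|E).
$$

Divide by $n$ and let $\epsilon\to0$. ∎

## V. Randomness Extractor

### A. Polynomial extractor

A published linear hash is not secure for every flat measurement. Consider a device that reads a nonzero $s_i\in\mathbb F_2^B$ in round $i$ and returns a uniform $x_i\in s_i^\perp$. It has $B-1$ bits of min-entropy per round. Yet an adversary fixes any given output bit $\sum_ic_i\cdot x_i$ to zero by sending $s_i=c_i$ whenever $c_i\ne0$.

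We therefore use polynomials of higher degree. Identify $\{0,1\}^w$ with $\mathbb F_{2^w}$, padding labels if necessary so that $w\ge\ell$. For $c\in\mathbb F_{2^w}^t$, let

$$
f_c(x)=\text{the first }\ell\text{ bits of }\sum_{i=0}^{t-1}c_ix^i .
$$

For uniform $c$, the values $f_c(x)$ are uniform and $t$-wise independent.

Trevisan and Vadhan [16] used such functions with a union bound over a small class of classical sources. We replace the union bound by operator concentration, in the spirit of [17,18].

**Theorem 2.** *Let the measurement be $(k,\eta,d)$-flat, let $0<\beta<1$, and let $t$ be a positive even integer with $2^t\ge2d/\beta$. For all but a fraction $\beta$ of the vectors $c$,*

$$
\varepsilon(f_c)\le\eta+\sqrt{t\,2^{\ell-k}} .
$$

*Proof.* We may assume $t2^{\ell-k}\le1$, since otherwise the bound is trivial. Put $p=2^{-\ell}$ and

$$
Y_z=\sum_{x\in A}\big(\mathbf 1[f_c(x)=z]-p\big)F_x .
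$$

Replacing $M_x$ by $F_x$ in the real and ideal protocols costs at most $\eta/2$ each. Therefore

$$
\varepsilon(f_c)\le\eta+\tfrac12\sum_z\|Y_z\| . \tag{5}
$$

Fix $z$. The quantity $\mathrm{Tr}\,Y_z^t$ is a polynomial of degree $t$ in the indicators. Its mean is unchanged if they are replaced by fully independent Bernoulli($p$) variables $\xi_x$. We make this replacement until (6).

Set $\sigma^2=2^{-\ell-k}$ and $\theta=\sqrt t/\sigma$, so that $\theta2^{-k}\le1$. Apply $e^y\le1+y+(e-2)y^2$, valid for $y\le1$, to each eigenvalue of $F_x$. This gives

$$
\ln\mathbb E\,e^{\pm\theta(\xi_x-p)F_x}\le(e-2)\theta^2pF_x^2\le(e-2)\,t\,F_x .
$$

For independent Hermitian random matrices $Z_x$, Tropp [19, Lemma 3.4] proves

$$
\mathbb E\,\mathrm{Tr}\exp\sum_xZ_x\le\mathrm{Tr}\exp\sum_x\ln\mathbb E\,e^{Z_x}.
$$

Working on the common support and using $\sum_xF_x\le1$, we obtain $\mathbb E\,\mathrm{Tr}\,e^{\pm\theta Y_z}\le d\,e^{(e-2)t}$. Since $y^t\le(t/e\theta)^t(e^{\theta y}+e^{-\theta y})$ for real $y$,

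$$
\mathbb E\,\mathrm{Tr}\,Y_z^t\le2d\,\big(e^{e-3}\sigma\sqrt t\big)^t\le2d\,(\sigma\sqrt t)^t . \tag{6}
$$

By convexity, $(p\sum_z\|Y_z\|)^t\le p\sum_z\mathrm{Tr}\,Y_z^t$. Markov's inequality and (6) now show that $p\sum_z\|Y_z\|\le2\sigma\sqrt t$, except with probability $2d\,2^{-t}\le\beta$. Substituting in (5) proves the claim. ∎

Combining this with Lemma 2 gives the following procedure for error $\varepsilon$:

- Set $\delta=\varepsilon^2/16$, and compute $D$ and $k$ from Lemma 2.
- Take the least even $t\ge U+D+\log(2/\beta)$.
- Choose $c$ once, and hash each accepted block to

$$
\ell=\big\lfloor k-\log t-2\log(2/\varepsilon)\big\rfloor \tag{7}
$$

bits.

Except with probability $\beta$ over that single choice, the function is secure against all inputs. It may be published, and errors add when it is reused. For fixed $N$, $\varepsilon$ and $\beta$, we have $\ell\ge n\,r(N)-O(\sqrt n)$.

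The method is not specific to optics, because flatness follows from the existence of any good seeded extractor.

**Theorem 3.** *Take any measurement with finitely many outcomes and an acceptance set $A$ with $\tau=\mathrm{Tr}\,M_A<\infty$. Suppose that a seeded extractor with acceptance set $A$ outputs $\ell$ uniform bits with error at most $\varepsilon>0$. Let $t$ be a positive even integer with $2^t\ge2\tau/(\varepsilon\beta)$. Then all but a fraction $\beta$ of the fixed functions $f_c$ with $\ell-\lceil\log(t/\varepsilon)\rceil$ output bits have error at most $5\sqrt\varepsilon$.*

*Proof.* Let $\Pi$ project onto the eigenvalues of $M_A$ above $\varepsilon$. Its rank is at most $\tau/\varepsilon$. By Lemma 1, replacing $M_x$ by $\Pi M_x\Pi$ costs $2\sqrt\varepsilon$ in diamond norm. The seeded extractor remains secure on the range of $\Pi$, where we now work.

Let the seed $s$ have probability $p_s>0$, function $f_s$ and operators $G_{s,z}$. Watrous [20] shows that half the diamond distance of two channels equals

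$$
\min\{\|\mathrm{Tr}_{\rm out}Z\|:Z\ge0,\ Z\ge\mathcal J\},
$$

where $\mathcal J$ is the Choi matrix of their difference. Apply this to the real and ideal seeded protocols. The diagonal blocks of $Z$, transposed and divided by $p_s$, give operators $W_{s,z}\ge0$ with

$$
G_{s,z}\le2^{-\ell}+W_{s,z},\qquad\sum_{s,z}p_sW_{s,z}\le\varepsilon .
$$

Following Datta and Renner [21], set $T_{s,z}=(1+2^\ell W_{s,z})^{-1/2}$. Omitting indices,

$$
TGT\le2^{-\ell},\qquad(1-T)G(1-T)\le\big(\sqrt{2^{-\ell}+W}-\sqrt{2^{-\ell}}\big)^2\le W .
$$

Define $F_x=\sum_sp_s\,T_{s,f_s(x)}M_xT_{s,f_s(x)}$. Since $M_x\le G_{s,f_s(x)}$, the first inequality gives $F_x\le2^{-\ell}$. Summed over $z$, it also gives $\sum_xF_x\le1$.

Lemma 1, applied to the operators $p_sM_x$ indexed by $(s,x)$, gives $\|(M_x-F_x)\|_\diamond\le2\sqrt\varepsilon$. The original measurement is therefore $(\ell,4\sqrt\varepsilon,\tau/\varepsilon)$-flat, and Theorem 2 applies. ∎

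For $n$ systems of fixed dimension, $\log\tau=O(n)$. The same holds for our receiver, where $\tau\le U^n/n!\le[e(N+1)]^n$. For fixed $\beta$, removing the seed thus costs $O(\log n+\log(1/\varepsilon))$ bits, at any value of $\Delta$.

### B. Explicit extractor

Theorem 2 does not identify a good $c$. We avoid the choice by using every $c$ in turn, as in Justesen's codes [22]. A linear code then removes the bad blocks, as in bit-fixing extraction [23]. The error analysis is a diamond-norm form of indistinguishability amplification [24].

Fix $\gamma\in(0,1/4)$, and measure $J\ge2^{wt}$ blocks with the same receiver. Let $C$ be a matrix over $\mathbb F_{2^\ell}$ with $J$ columns, such that every nontrivial combination of its rows has more than $3\gamma J$ nonzero entries. The extractor has three steps:

- Assign the $2^{wt}$ vectors $c$ to the blocks cyclically.
- Set $z_i=f_c(x_i)$ if block $i$ is accepted, and $z_i=0$ otherwise.
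- Abort if more than $\gamma J$ blocks are rejected. Otherwise output $Cz$.

**Theorem 4.** *If $\varepsilon(f_c)\le\gamma/16$ for all but a fraction $\gamma/2$ of the vectors $c$, this extractor has error at most $2^{-\gamma J}$. This holds even if the acceptance flag of every block is public.*

*Proof.* Call a block bad if its function has error above $\gamma/16$, and good otherwise. There are at most $(\gamma/2)2^{wt}\lceil J/2^{wt}\rceil\le\gamma J$ bad blocks.

Let $\Lambda_i$ be the channel from block $i$ to its flag and $z_i$. Let $\Lambda_i^0$ produce the same flag, but a fresh uniform $z_i$ on acceptance. For good blocks, write $\Lambda_i=\Lambda_i^0+\Xi_i$, where $\|\Xi_i\|_\diamond\le\gamma/8$. Expand $\bigotimes_i\Lambda_i$ according to the set $K$ of good blocks that carry $\Xi_i$.

Consider a term with $|K|\le\gamma J$ and a flag pattern that does not abort. At most $3\gamma J$ positions are bad, rejected or in $K$. At all other positions, the $z_i$ form a uniform tensor factor.

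The columns of $C$ at these other positions have full row rank. Otherwise, a nontrivial combination of rows would have weight at most $3\gamma J$. Hence $Cz$ is uniform and decoupled from the flags and from $E$. Such a term is unchanged when the output is replaced by an ideal string.

The remaining terms have total diamond norm at most

$$
\sum_{|K|>\gamma J}(\gamma/8)^{|K|}\le4^{-\gamma J}(1+\gamma/2)^J\le2^{-\gamma J}.
$$

They contribute at most this amount to each of the real and ideal channels. The factor $\tfrac12$ in (1) gives the claim. ∎

Suitable matrices are known. Over $\mathbb F_{q^2}$, the Garcia–Stichtenoth tower [25] gives, for infinitely many lengths $J$, codes of distance above $3\gamma J$ and dimension at least

$$
J\Big(1-3\gamma-\frac1{q-1}\Big). \tag{8}
$$

For fixed $q^2\ge49$, their generator matrices can be computed deterministically in time polynomial in $J$ [26].

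### C. Gaussian extractor

To change the output type, we apply the standard interval method [27] to a whole block of extracted bits. Divide $[0,1)$ into consecutive half-open intervals of lengths $P^{\otimes m}(y)$, in lexicographic order. Read the $\ell$ bits as a binary fraction and output the string $y$ whose interval contains it. This is arithmetic decoding, and it proceeds one sample at a time.

Write $H_a(P)=(1-a)^{-1}\log\sum_yP(y)^a$ for the Rényi entropy.

**Lemma 3.** *If the bits have error $\varepsilon$, then for every $0<a<1$ the $m$ samples have error at most*

$$
\varepsilon+2^{-(1-a)[\ell-mH_a(P)]}.
$$

*Proof.* Processing cannot increase trace distance, so it suffices to consider ideal bits. An interval of length $p$ contains at least $\lfloor p2^\ell\rfloor$ of the binary fractions. Its probability therefore falls short of $p$ by at most $\min\{p,2^{-\ell}\}\le p^a2^{-(1-a)\ell}$. The total variation distance is the sum of these shortfalls. ∎

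The same proof allows different types within one block, with $\sum_iH_a(P_i)$ in place of $mH_a(P)$.

Now let $P$ arise by binning a unimodal density $\phi$ in unit steps. Each level set of $\phi^a$ is an interval, and the number of bins it meets is at most its length plus two. Integrating over levels gives

$$
\sum_yP(y)^a\le\sum_{\rm bins}\sup\phi^a\le\int\phi^a+2\max\phi^a . \tag{9}
$$

Merging the tails into the end bins only lowers the left side. For a Gaussian with standard deviation $\sigma$ output steps, (9) yields

$$
H_a(P)\le\log(\sqrt{2\pi}\,\sigma)+\frac{1}{1-a}\log\Big(a^{-1/2}+\frac{0.8}{\sigma}\Big). \tag{10}
$$

### D. Rayleigh extractor

The Rayleigh density $\phi(y)=(y/\sigma^2)e^{-y^2/2\sigma^2}$ is also unimodal, with maximum $e^{-1/2}/\sigma$. Equation (9) gives

$$
H_a(P)\le\log\sigma+\frac1{1-a}\log\Big[\frac12\Big(\frac2a\Big)^{\frac{1+a}2}\Gamma\Big(\frac{1+a}2\Big)+\frac{2e^{-a/2}}{\sigma}\Big]. \tag{11}
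$$

Together with Lemma 3, this provides the Rayleigh extractor left open in [1]. The three output types share the receiver, the test and the hash. Only the table of probabilities changes.

*Proof of Theorem 1(a).* Choose $N>N_\Delta$ and $\gamma\in(0,1/4)$ such that

$$
(1-4\gamma)\big(r(N)-\gamma\big)>R\,H(P).
$$

Use blocks of $b$ modes, and accept every unsaturated cell that lies in the ball $|\alpha|^2\le b(N+1)$.

Apply (7) with $\varepsilon=\gamma/16$ and $\beta=\gamma/2$. For large $b$ we may take an even $\ell\ge b(r(N)-\gamma)$, such that $q=2^{\ell/2}$ satisfies $q\ge8$ and $1/(q-1)\le\gamma$.

On the honest input, $|\alpha|^2/b$ tends to $N_0+1$ in probability. Cells have diameter $\sqrt{2b}\,\Delta$, and $N>N_\Delta$. For large $b$, the energy test therefore fails with probability at most $\gamma/4$.

Fix such a $b$, and choose the ADC range so that a block saturates with probability at most $\gamma/4$. The numbers $b,\ell,w,t$ are now constants.

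Apply Theorem 4 with the codes (8) and $n=bJ$. The output has at least $n(1-4\gamma)(r(N)-\gamma)$ bits and error $2^{-\Omega(n)}$. By Hoeffding's inequality, the honest abort probability is at most $e^{-\gamma^2J/2}$.

Finally, $H_a(P)\to H(P)$ as $a\to1$. For a fixed $a$ close enough to 1, Lemma 3 gives $\lceil Rn\rceil$ samples with error $2^{-\Omega(n)}$. Rounding $P$ to a distribution with $n$-digit probabilities adds error $2^{-\Omega(n)}$ and permits exact arithmetic in polynomial time. ∎

## VI. Discussion

Table I evaluates the finite-block bounds. We take $\log(\pi/v)=22.5$, slightly below the $16(0.70+0.71)=22.56$ bits per $(I,Q)$ pair that Ref. [1] assigns to its receiver. We assume a test threshold $N=0.25$, comparable to the noise reported in [6], and set $\varepsilon=2^{-40}$ and $\beta=2^{-128}$.

The nonuniform outputs are 14-bit words, as for the Gaussian output of [1]. We use $\sigma=2^{11}$ for the Gaussian and $\sigma=2^{12}$ for the Rayleigh distribution. Equations (10) and (11) then give the bounds $13.134$ and $13.430$ at $a=0.8$, used for $n=10^3$. At $a=0.98$, used for $n=10^6$, they give $13.083$ and $13.387$.

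**Table I.** Yield per $(I,Q)$ pair. The last two columns follow from (7) and Lemma 3, and refer to accepted blocks with total error at most $2^{-39}$.

| Output | Reported in [1] | $n=10^3$ | $n=10^6$ |
|---|---|---|---|
| Uniform bits | 21.33 (seeded) | 22.40 | 23.33 |
| Gaussian samples | 0.50 (no proof) | 1.69 | 1.78 |
| Rayleigh samples | no extractor | 1.65 | 1.74 |

At the 2 GHz sampling rate of [1], the last column corresponds to 46.6 Gbps of uniform bits, or about $3.5\times10^9$ Gaussian or Rayleigh samples per second. Its uniform yield also exceeds the 22.5 bits allowed by the seeded bound of [5].

Reference [1] avoids conversion between types because of the expected loss of secure bits. Theorem 1 shows that block conversion has no such cost asymptotically: no direct Gaussian or Rayleigh extractor can recover more than a further $\zeta$ bits per mode.

Three limitations should be noted. First, the table gives calculated yields under Sec. III, and applying them to a device requires calibrating $v$ and $N$. Second, polynomial hashing costs much more than Toeplitz hashing. At $n=10^3$ the polynomial has 1800 coefficients of 32,000 bits, and we make no claim of real-time operation. Third, the table uses one public random choice of $c$. The fully explicit extractor needs $J\ge2^{wt}$ blocks and is an asymptotic result.

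## VII. Conclusion

A dual-quadrature receiver can produce composably secure uniform, Gaussian and Rayleigh numbers with neither a seed nor a trusted input state. Explicit deterministic extractors attain $r(N)/H(P)$ samples per mode, which is optimal up to a vanishing discretization term. More generally, for a trusted measurement with a fixed test, a seed saves only logarithmically many bits. Finding an equally secure hash that runs at the speed of present receivers remains open.
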